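\documentclass[11pt, reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{natbib}
\bibpunct[ ]{(}{)}{,}{a}{}{,}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\eps}{\epsilon}

\title{Topological rigidity of the directed landscape and its trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
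We prove that a single geodesic tree of the directed landscape determines the coordinates of the plane it is drawn in.
Outside a null set of landscapes, every homeomorphism that carries one geodesic tree onto another is an affine symmetry, and so is every bijection that preserves the ancestral order.
We also show that the landscape is determined, up to its symmetries, by the abstract incidence relation between points and geodesics.
The Brownian web is rigid in the same way.
The proof recovers time by a length--area argument and space by counting coalescence points.
\end{abstract}

\section{Introduction}

The directed landscape of \cite{DOV} is a random continuous function
$$\cL(x,s;y,t), \qquad s<t,$$
which measures the length of a longest path from $(x,s)$ to $(y,t)$. It is the scaling limit of integrable last passage percolation \citep{DV}, of the KPZ equation \citep{Wu} and of ASEP \citep{ACH}. Its geodesics coalesce, and the semi-infinite geodesics with a given direction form a tree that is dense in the plane; see \cite{RV, BSS, Bhatia23, BB}.

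Geodesics carry a great deal of information. \cite{Dau21} proved that their shapes determine $\cL$, and \cite{RV24} proved that it suffices to know the geodesic trees for two sequences of directions tending to $\pm\infty$. In both results a geodesic is given as a function of time. The observer is thus handed the coordinates of the plane, and the proofs use them, through spatial averages and exact Hausdorff measures.

We ask what remains when the coordinates are taken away. Suppose that the picture of a geodesic tree is distorted by an unknown homeomorphism, or that we are only told which points lie on which geodesics. One might expect almost nothing to survive. Two samples of the continuum random tree are homeomorphic \citep{CH, BT}, and the geodesic networks of the directed landscape fall into finitely many topological types \citep{Dau23, RAS}.

We prove that nothing is lost. One tree, given only as an abstract partial order, determines both coordinates up to the affine symmetries of the landscape. The incidence relation between points and geodesics determines $\cL$ itself, up to the same symmetries. In particular, the coordinates are a function of the isometry class of the landscape.

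The last statement is the analogue of the theorem of \cite{MS} that the Brownian map determines its conformal structure. The first resembles the uniqueness theorems for matings of trees due to \cite{DMS} and \cite{HS}. In those works the abstract object comes with a metric or a measure, while here it has neither. In form, our result is closer to the theorem of \cite{Zeeman} that the causal order determines Minkowski space.

The proof rests on the inequality $2/3<1$. One can cross a horizontal segment by a zigzag made of about $\eps^{-2/3}$ pieces of the tree of duration $\eps$, whereas $\eps^{-1}$ such pieces are needed to cross a unit of time. We turn this into a topological characterization of horizontal lines. The argument is modelled on the length--area method by which \cite{Pansu} and \cite{SX} show that quasisymmetric maps of anisotropic spaces preserve a foliation. Coalescence takes the place of quasisymmetry.

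\section{Main results}

\subsection{The Ancestral Order}

A \textbf{geodesic} is a continuous function $\gamma$ on a time interval such that $\cL(p;r)=\cL(p;q)+\cL(q;r)$ for any three points $p,q,r$ on its graph, listed in order of time. We identify $\gamma$ with its graph $\{(\gamma(t),t)\}$. A \textbf{$\theta$-geodesic} is a geodesic on an interval $[s,\infty)$ with $\gamma(t)/t\to\theta$. Its \textbf{interior points} are those at times later than $s$.

The \textbf{geodesic tree} $\GT_\theta=\GT_\theta(\cL)\subset\R^2$ is the set of interior points of $\theta$-geodesics. For $p,q\in\R^2$, write $p\preceq_\theta q$ if $q$ lies on a $\theta$-geodesic from $p$. This \textbf{ancestral order} is a partial order on the whole plane. It is the zero set of the differential distance of \cite{RV24}.

Let $G$ be the group of affine maps
\begin{equation}\label{eqn:G}
g(x,t)=\big(\pm|\lambda|^{2/3}x+vt+b,\ \lambda t+c\big),\qquad \lambda\neq0,\quad v,b,c\in\R,
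\end{equation}
and let $G_+$ be the subgroup with $\lambda>0$. Regard $\mathcal R_\cL=\cL(x,s;y,t)+(y-x)^2/(t-s)$ as a function of the unordered pair $\{(x,s),(y,t)\}$, and define $g\cL$ by
$$\mathcal R_{g\cL}\{gp,gq\}=|\lambda|^{1/3}\,\mathcal R_\cL\{p,q\}.$$
Then $g\cL$ has the law of $\cL$; see \cite[Lemma 10.2]{DOV} and \cite[Proposition 1.23]{DV}. The length that $g\cL$ assigns to the pair $gp,gq$ is $|\lambda|^{1/3}\cL(p;q)$ plus a linear function of $q-p$. Hence the geodesics of $g\cL$ are the images under $g$ of those of $\cL$, and no reconstruction without coordinates can distinguish $\cL$ from $g\cL$.

\begin{theorem}\label{thm:main}
Fix directions $\theta$ and $\theta'$. There is a set $\Omega_0$ of landscapes, of probability one, with the following property. Let $\cL,\cL'\in\Omega_0$, and let $\varphi:\R^2\to\R^2$ be either
\begin{enumerate}
\item[(a)] a bijection such that $p\preceq_\theta q$ in $\cL$ if and only if $\varphi(p)\preceq_{\theta'}\varphi(q)$ in $\cL'$, or
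\item[(b)] a homeomorphism with $\varphi(\GT_\theta(\cL))=\GT_{\theta'}(\cL')$.
\end{enumerate}
Then $\varphi\in G_+$.
\end{theorem}

The two landscapes may be coupled in any way, and $\varphi$ may depend on both. In (a) it is not assumed to be measurable. If $\varphi$ also preserves orientation and fixes two points with different times, then it is the identity.

All of the information lies in the way the leaves of the tree are glued together to form the plane.

\begin{proposition}\label{prop:interior}
There is a deterministic partial order that is almost surely isomorphic to the restriction of $\preceq_\theta$ to $\GT_\theta$.
\end{proposition}

Our method applies to any self-similar coalescing system that satisfies mild conditions and has transversal exponent less than one. The other main example is the Brownian web of \cite{TW} and \cite{FINR}, viewed as a collection of subsets of the plane.

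\begin{theorem}\label{thm:bw}
There is a set of Brownian webs, of probability one, such that every bijection of $\R^2$ carrying the paths of one web in the set onto the paths of another has the form $(x,t)\mapsto(\pm\lambda^{1/2}x+b,\lambda t+c)$ with $\lambda>0$.
\end{theorem}

\subsection{The Landscape Without Coordinates}

\begin{theorem}\label{thm:landscape}
Fix a countable set $\Theta$ of directions that is unbounded above and below. There is a set of probability one such that the following hold for all $\cL,\cL'$ in it and all bijections $\varphi$ of $\R^2$.
\begin{enumerate}
\item If $\varphi$ satisfies (a) or (b) of Theorem \ref{thm:main} with $\theta'=\theta$ for every $\theta\in\Theta$, then $\varphi$ is a translation and $\cL'=\varphi\cL$.
\item If $\varphi$ carries the collection of finite geodesics of $\cL$ onto that of $\cL'$, then $\varphi\in G$ and $\cL'=\varphi\cL$.
\item If $\cL'(\varphi(p);\varphi(q))=\cL(p;q)$ for all $p\ne q$, where $\cL(p;q)=-\infty$ unless $p$ is earlier than $q$, then $\varphi(x,t)=(\pm x+b,t+c)$.
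\end{enumerate}
\end{theorem}

\begin{remark}
Parts 1 and 2 remove the coordinates from the theorems of \cite{RV24} and \cite{Dau21}, respectively. We use the former theorem in the last step of their proofs. We do not address the question, raised by \cite{RV24}, of whether one embedded tree determines $\cL$. Theorem \ref{thm:main} shows that, modulo $G_+$, the embedded tree and the abstract order contain the same information.
\end{remark}

\section{Webs}

Much of the argument is deterministic. A \textbf{ray} is a continuous function $\gamma:[s,\infty)\to\R$, identified with its graph. It starts from the point $(\gamma(s),s)$. A \textbf{segment} of a ray is its restriction to a compact time interval of positive length.

Given a set $\cW$ of rays, $s<t$ and $I\subset\R$, define
$$\xi(s,t)=\{\gamma(t):\gamma\in\cW\text{ starts at time }s\},\qquad N(s,t;I)=\#\big(\xi(s,t)\cap I\big).$$
For $P\in\R^2$, let $D(P)$ be the set of starting points of the rays in $\cW$ that contain $P$. Write $D(F)=\bigcup_{P\in F}D(P)$.

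\begin{definition}
The set $\cW$ is a \textbf{web} if it has the following properties.
\begin{description}
\item[(W1)] Some ray starts from every point. The restriction of a ray to a later starting time is again in $\cW$.
\item[(W2)] If rays $\gamma_n$ start from $(x_n,s_n)\to(x,s)$, then there is a ray $\gamma$ from $(x,s)$ such that, along a subsequence, $\gamma_n(t\vee s_n)\to\gamma(t\vee s)$ locally uniformly in $t$.
\item[(W3)] Any two rays agree at all large times. If two rays agree at a time later than both starting times, then they agree from then on.
\item[(W4)] Every $\xi(s,t)$ is locally finite.
\item[(W5)] Every $D(P)$ is bounded.
\end{description}
An \textbf{isomorphism} between webs $\cW$ and $\cW'$ is a bijection of $\R^2$ that carries the collection $\cW$ onto the collection $\cW'$.
\end{definition}

We will use three consequences without comment. By (W1), the set $\xi(s,t)$ increases with $s$. By (W2), the rays that start in a bounded set are uniformly bounded and equicontinuous on bounded time intervals. By (W3), rays are ordered: if $\gamma(u)<\tilde\gamma(u)$, then $\gamma\le\tilde\gamma$ on $[u,\infty)$.

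A finite set $F\subset\R^2$ \textbf{guards} a point $q$ if every ray from $q$ meets $F$ at a time later than that of $q$.

\begin{lemma}\label{lem:guard}
The following hold in any web.
\begin{description}
\item[(i)] Each $D(P)$ is compact, and each bounded set is contained in some $D(P)$.
\item[(ii)] If $F$ guards $q$, then every ray that starts close enough to $q$ meets $F$.
\item[(iii)] If $q\neq r$ and $q$ is not later than $r$, then some $F$ guards $q$ and has $r\notin D(F)$.
\end{description}
\end{lemma}

\begin{proof}
(i) The set $D(P)$ is closed by (W2) and bounded by (W5). Let $K$ be a bounded set lying before time $s$. The rays from $K$ take finitely many values at time $s+1$, by (W4). By (W3) they all share a common tail, and we take $P$ on it.

(ii) Let $\gamma_n$ be rays from points tending to $q$. Along a subsequence they converge to a ray from $q$. This ray passes through some $(y,t)\in F$ with $t$ later than the time of $q$. Choose $s$ strictly between these two times. For large $n$ the values $\gamma_n(t)$ lie in the locally finite set $\xi(s,t)$, and they tend to $y$. So they eventually equal $y$.

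(iii) For $t$ later than $q$, let $F$ be the finite set of points $(\gamma(t),t)$ with $\gamma$ a ray from $q$. If $r$ is later than $q$, choose $t$ earlier than $r$. If $q$ and $r$ have the same time, choose $t$ so close to it that no ray from $r$ meets a ray from $q$ by time $t$.
\end{proof}

\begin{proposition}\label{prop:continuity}
An isomorphism between webs is a homeomorphism, and it preserves the order of time along each ray.
\end{proposition}

\begin{proof}
Let $\varphi$ be an isomorphism. For points $q,r$ on a ray $\gamma$, the point $r$ is later than $q$ exactly when some ray contained in $\gamma$ contains $r$ but not $q$. Hence $\varphi$ preserves the order along rays. It follows that $\varphi$ preserves starting points and guarding sets, and that $\varphi(D(P))=D(\varphi(P))$. By Lemma \ref{lem:guard}(i), it maps bounded sets to bounded sets.

Suppose that $\varphi$ is not continuous. Then there are $q_n\to q$ with $\varphi(q_n)\to r\ne\varphi(q)$.

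If $\varphi(q)$ is not later than $r$, choose $F$ guarding $\varphi(q)$ with $r\notin D(F)$. Then $\varphi^{-1}(F)$ guards $q$, so $q_n\in D(\varphi^{-1}(F))$ for large $n$. Thus $\varphi(q_n)\in D(F)$. This set is closed, so it contains $r$, a contradiction.

Otherwise choose $F$ guarding $r$ with $\varphi(q)\notin D(F)$. Then $\varphi(q_n)\in D(F)$ for large $n$, so $q_n$ lies in the closed set $D(\varphi^{-1}(F))$. Hence so does $q$, which is again a contradiction.

The same argument applies to $\varphi^{-1}$.
\end{proof}

\section{Constructing time from a web}

For integers $k\ge0$ and $m\ge1$, set
$$M_k(m)=\sum_{|j|\le m2^k}N\big((j-1)2^{-k},\,j2^{-k};\,[-m,m]\big).$$
We call a web \textbf{sparse} if
\begin{equation}\label{eqn:sparse}
\sum_{k\ge0}4^{-k}M_k(m)<\infty\qquad\text{for every }m.
\end{equation}
For the geodesic tree, $M_k(m)$ is of order $2^{5k/3}$.

Let $H:\R^2\to\R$, and let $\sigma$ be a segment. Write $|\sigma|_H$ for the absolute difference of the values of $H$ at the two ends of $\sigma$. A family of segments is \textbf{non-overlapping} if the segments become pairwise disjoint when their endpoints are removed.

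\begin{definition}
The function $H$ has \textbf{finite energy} in a web if, for every compact $K\subset\R^2$,
$$V_H(K)=\sup\sum_i|\sigma_i|_H^2<\infty.$$
The supremum is over finite non-overlapping families of segments contained in $K$.
\end{definition}

This notion makes no reference to coordinates. The next two lemmas show that it singles out the horizontal lines.

\begin{lemma}\label{lem:energy}
In a sparse web, the time coordinate has finite energy.
\end{lemma}

\begin{proof}
Consider a non-overlapping family in $[-m,m]^2$. Suppose that a segment has duration greater than $2\cdot2^{-k}$. Then the interior of its time interval contains two consecutive times $(j-1)2^{-k}$ and $j2^{-k}$. Its position at the second time is one of the points counted by $M_k(m)$, and different segments give different points. So at most $M_k(m)$ segments of the family have duration greater than $2\cdot2^{-k}$.

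Group the segments according to whether the duration lies in $(4,2m]$ or in $(2\cdot2^{-k},4\cdot2^{-k}]$ for some $k\ge0$. The sum of the squared durations is then at most
$$4m^2M_0(m)+16\sum_{k\ge0}4^{-k}M_k(m).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:zigzag}
In a sparse web, every continuous function of finite energy depends only on time.
\end{lemma}

\begin{proof}
Let $H$ be such a function, and fix $x<x'$. We first join $(x,s)$ to $(x',s)$ by a zigzag of segments with time interval $[s,t]$.

Let $y_1<\dots<y_n$ be the positions at time $t$ of the rays from $[x,x']\times\{s\}$. Let $B_i$ be the set of $z\in[x,x']$ such that some ray from $(z,s)$ passes through $(y_i,t)$. These sets are non-empty, closed, and cover $[x,x']$. Since rays are ordered, $\max B_i\le\min B_{i+1}$. Therefore
$$B_i=[z_{i-1},z_i]\qquad\text{for some }x=z_0\le z_1\le\dots\le z_n=x'.$$
Choose a segment $\sigma_i^-$ from $(z_{i-1},s)$ to $(y_i,t)$, and a segment $\sigma_i^+$ from $(z_i,s)$ to $(y_i,t)$. The triangle inequality gives
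\begin{equation}\label{eqn:zigzag}
|H(x,s)-H(x',s)|\le\sum_{i=1}^n\big(|\sigma_i^-|_H+|\sigma_i^+|_H\big).
\end{equation}
By (W3), segments that end at different points $y_i$ cannot meet during $(s,t)$. So each of the families $\{\sigma_i^-\}$ and $\{\sigma_i^+\}$ is non-overlapping.

Now fix an integer $\ell\ge1$. Carry out this construction in each of the intervals $[s,t]=[(j-1)2^{-k},j2^{-k}]$ contained in $[-\ell,\ell]$. All the segments lie in a square $K=[-m,m]^2$ that does not depend on $k$. Taken over all $j$, the segments $\sigma_i^-$ still form a non-overlapping family, and it has at most $M_k(m)$ members. The same holds for the $\sigma_i^+$. By \eqref{eqn:zigzag} and Cauchy--Schwarz,
$$2^{-k}\sum_j\big|H(x,(j-1)2^{-k})-H(x',(j-1)2^{-k})\big|\le 2\Big(4^{-k}M_k(m)\,V_H(K)\Big)^{1/2}.$$
The right side tends to zero as $k\to\infty$, by \eqref{eqn:sparse}. The left side is a Riemann sum for $\int_{-\ell}^\ell|H(x,s)-H(x',s)|\,ds$. Hence $H(x,\cdot)=H(x',\cdot)$.
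\end{proof}

\begin{corollary}\label{cor:horizontal}
An isomorphism between sparse webs is a homeomorphism of the form
\begin{equation}\label{eqn:form}
\varphi(x,t)=(f_t(x),\tau(t)),\qquad\text{with }\tau\text{ increasing}.
\end{equation}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:continuity}, $\varphi$ maps non-overlapping families of segments in a compact set to families of the same kind. Let $H(p)$ be the time of $\varphi(p)$. Lemma \ref{lem:energy}, applied to the target web, shows that $H$ has finite energy in the source web. So $H(x,t)=\tau(t)$ by Lemma \ref{lem:zigzag}. The function $\tau$ is increasing because $\varphi$ preserves the order along rays.
\end{proof}

\section{The coalescence density}

Once horizontal lines are known, the numbers $N(s,t;I)$ can be read off from the web. We use them to measure durations and distances.

Fix $\alpha\in(0,1)$, $\kappa\in(0,\infty)$ and a sequence $\eps_n\downarrow0$. Let $\gamma_{x,s}$ denote a ray from $(x,s)$. The function $x\mapsto\gamma_{x,s}(t)$ is non-decreasing, and the choice of ray matters only at its countably many jumps.

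\begin{definition}
A web is \textbf{regular} if it is sparse and satisfies the following.
\begin{description}
\item[(R1)] For all $s<t$, both $N(s,t;[0,R])/R$ and $N(s,t;[-R,0])/R$ tend to $\kappa(t-s)^{-\alpha}$ as $R\to\infty$.
\item[(R2)] For almost every $t$, every $c>0$ and every compact interval $I$,
$$(c\eps_n)^\alpha N(t-c\eps_n,t;I)\to\kappa|I|.$$
\item[(R3)] There is a number $\theta$, the \textbf{drift}, such that for almost every pair $s<t$,
$$\frac1R\int_0^R(\gamma_{x,s}(t)-x)\,dx\to\theta(t-s)\qquad\text{as }R\to\pm\infty.$$
\end{description}
A web is \textbf{weakly regular} if it satisfies (R3), and the lower limits in (R1) and (R2) are at least the stated values.
\end{definition}

Both notions are preserved by the reflection $(x,t)\mapsto(-x,t)$ and by the shears $(x,t)\mapsto(x+vt,t)$. Weak regularity is needed only for parts 2 and 3 of Theorem \ref{thm:landscape}.

\begin{proposition}\label{prop:affine}
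Let $\varphi$ be a homeomorphism of the form \eqref{eqn:form}. Suppose there are regular webs $\cW$ and $\cW'$ such that $\varphi(\cW)$ and $\varphi^{-1}(\cW')$ are weakly regular. Then
\begin{equation}\label{eqn:affine}
\varphi(x,t)=(\pm\lambda^\alpha x+vt+b,\ \lambda t+c),\qquad\lambda>0.
\end{equation}
The drifts $\theta$ of $\cW$ and $\theta'$ of $\varphi(\cW)$ satisfy $\lambda\theta'=\pm\lambda^\alpha\theta+v$.
\end{proposition}

\begin{proof}
Each $f_t$ is a homeomorphism of $\R$, and by continuity they all have the same orientation. After a reflection we may assume that they are increasing. We have
\begin{equation}\label{eqn:counts}
N_\cW(s,t;I)=N_{\varphi(\cW)}\big(\tau(s),\tau(t);f_t(I)\big).
\end{equation}

Take $I=[0,R]$ and let $R\to\infty$. By (R1) on the left and its weak form on the right,
$$\limsup_{R\to\infty}\frac{f_t(R)}R\le\Big(\frac{\tau(t)-\tau(s)}{t-s}\Big)^\alpha.$$
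The same argument for $\varphi^{-1}$ and $\cW'$ gives the matching lower bound on the lower limit. So the difference quotient on the right does not depend on $s<t$. Thus $\tau$ is affine on every half-line $(-\infty,t]$, and $\tau(t)=\lambda t+c$ with $\lambda>0$.

Since $\tau$ preserves null sets, for almost every $t$ we may use (R2) on the left of \eqref{eqn:counts} and its weak form on the right. With $s=t-\eps_n$ this gives $|f_t(I)|\le\lambda^\alpha|I|$ for all compact intervals $I$. The inverse map gives the reverse inequality. By continuity,
$$f_t(x)=\lambda^\alpha x+\beta(t)\qquad\text{for all }x,t,$$
where $\beta$ is continuous.

Finally, the image of $\gamma_{x,s}$ has displacement $\lambda^\alpha(\gamma_{x,s}(t)-x)+\beta(t)-\beta(s)$ between times $\tau(s)$ and $\tau(t)$. Averaging over $x$ and using (R3) for both webs, we get
$$\theta'\lambda(t-s)=\lambda^\alpha\theta(t-s)+\beta(t)-\beta(s)$$
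for almost all $s<t$. So $\beta$ is affine with slope $v=\lambda\theta'-\lambda^\alpha\theta$.
\end{proof}

Corollary \ref{cor:horizontal} and Proposition \ref{prop:affine} together give the deterministic form of our results.

\begin{theorem}\label{thm:regular}
Every isomorphism between regular webs has the form \eqref{eqn:affine}. If both drifts vanish, then $v=0$.
\end{theorem}

We now give a criterion for a random web to be regular. Consider the following condition of sublinear displacement.
\begin{description}
\item[(S)] For every $m$, the supremum of $|\gamma(t)-x|$, over rays $\gamma$ from $(x,s)$ and times $-m\le s\le t\le m$, is $o(|x|)$ as $|x|\to\infty$.
\end{description}

\begin{lemma}\label{lem:monotone}
Assume (W1)--(W3) and (S), and let $s\le s'<t'\le t$. If $\xi(s',t')$ is locally finite, then so is $\xi(s,t)$. The upper and lower densities of $\xi(s,t)$ on either half-line are at most those of $\xi(s',t')$.
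\end{lemma}

\begin{proof}
By (W3), the map $\gamma(t')\mapsto\gamma(t)$ is well defined from $\xi(s,t')\subset\xi(s',t')$ onto $\xi(s,t)$. It moves a point $x$ by $o(|x|)$. Hence
$$N(s,t;[0,R])\le N\big(s',t';[-C,(1+o(1))R]\big)$$
for a constant $C$, and likewise on the negative half-line.
\end{proof}

In the next proposition we assume that $N(s,t;I)$ and the leftmost ray from $(x,s)$ are jointly measurable in the sample and the parameters. In our two examples they are obtained by countable operations from the rays that start at rational points.

\begin{proposition}\label{prop:random}
Let $\cW$ be a random set of rays that almost surely satisfies (W1)--(W3). Assume the following.
\begin{enumerate}
\item Its law is invariant under translations and under the maps $(x,t)\mapsto(\lambda^\alpha x,\lambda t)$, and it is ergodic under horizontal translations.
\item The intensity $\kappa=\E N(0,1;[0,1])$ is finite.
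\item The variable $\gamma_{0,0}(1)$ is integrable and has mean zero.
\end{enumerate}
Then, for a deterministic sequence $\eps_n$, almost surely $\cW$ is a regular web with drift zero that satisfies (S).
\end{proposition}

\begin{proof}
We have $\kappa>0$, since $\xi(0,1)$ is stationary and non-empty. By scaling,
\begin{equation}\label{eqn:intensity}
\E N(s,t;I)=\kappa|I|(t-s)^{-\alpha}.
\end{equation}

\emph{Property (S).} Call $x$ good if all rays from $(x,-m)$ stay within distance $A$ of $x$ until time $m$. This has positive probability when $A$ is large. By the ergodic theorem, the good points have positive density on both half-lines. So the gaps between them near $x$ have length $o(|x|)$. Any other ray is trapped between the rays from two nearby good points, which gives (S).

\emph{Properties (W4) and (R1).} For rational $s<t$, these follow from \eqref{eqn:intensity} and the ergodic theorem. Lemma \ref{lem:monotone} and the continuity of $(t-s)^{-\alpha}$ extend them to all $s<t$.

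\emph{Property (W5).} For integers $t$ and $m$, the set $\xi(t-T,t)\cap[-m,m]$ decreases with $T$, and its expected size tends to zero. So it is empty for large $T$. Given $P$, choose an integer $t$ later than $P$. The rays that have $P$ as an interior point all agree at time $t$, so their starting times are bounded below. Their starting positions are then bounded by (S).

\emph{Sparseness.} By \eqref{eqn:intensity}, $\E M_k(m)\le C(m)\,2^{k(1+\alpha)}$. As $\alpha<1$, the series \eqref{eqn:sparse} has finite expectation.

\emph{Property (R2).} The variable $\eps^\alpha N(t-\eps,t;I)$ has the law of $\eps^\alpha N(0,1;[0,\eps^{-\alpha}|I|])$. So it tends to $\kappa|I|$ in probability as $\eps\to0$, at a rate that does not depend on $t$. Enumerate the pairs $(c,I)$ with $c$ rational and $I$ a rational interval. Choose $\eps_n$ so small that, for each of the first $n$ pairs, the error in (R2) exceeds $1/n$ with probability at most $2^{-n}$. By Borel--Cantelli and Fubini, almost surely (R2) holds at almost every $t$ for all these pairs. It extends to all $(c,I)$ because $N(t-c\eps,t;I)$ is monotone in $c$ and in $I$.

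\emph{Property (R3).} For fixed $s<t$ this is the ergodic theorem. Now apply Fubini.
\end{proof}

\section{The geodesic tree as a web}

Let $\cW_\theta=\cW_\theta(\cL)$ be the set of $\theta$-geodesics. We collect the known facts that we need.

\begin{lemma}\label{lem:facts}
The law of $\cL$ is ergodic under horizontal translations. For fixed $\theta$, the following hold almost surely.
\begin{description}
\item[(i)] There is a $\theta$-geodesic from every point, and any two $\theta$-geodesics agree at all large times.
\item[(ii)] The $\theta$-geodesic from a fixed point is unique, and it is the limit of the geodesics from that point to $(\theta T,T)$ as $T\to\infty$. Its position at a fixed time is integrable.
\item[(iii)] The set $\cW_\theta$ satisfies (W2). Every point of $\GT_\theta$ is an interior point of the $\theta$-geodesic from some rational point.
\item[(iv)] Every semi-infinite geodesic has a direction.
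\item[(v)] Geodesics on $[s,t]$ with converging endpoints have a subsequence that converges uniformly to a geodesic. Along it, the measure of the set of times at which they agree with the limit tends to $t-s$.
\item[(vi)] No interior point of a geodesic is the final point of three geodesics that are otherwise disjoint.
\item[(vii)] A geodesic with endpoints in a given compact set stays within $o(1)$ of the straight segment between them, uniformly as its duration tends to zero.
\end{description}
\end{lemma}

\begin{proof}
Ergodicity is \cite[Lemma B.4]{BSS}. For (i), (ii) and (iv), see \cite[Theorem 3.12 and Corollary 3.20]{RV} and \cite[Theorem 2.5]{BSS}. Part (iii) comes from \cite[Lemmas 14 and 21]{Bhatia23}. For (v), see \cite{BGH} and \cite[Proposition 3.5]{Dau23}. Part (vi) is the time reversal of \cite[Lemma 5.5]{Dau23}.

For (vii), a deviation $d$ in a geodesic of duration $h$ costs at least $4d^2/h$ in the parabolic part of $\cL$. By \cite[Corollary 10.7]{DOV}, the gain in $\mathcal R_\cL$ is at most $h^{1/3}$ times factors logarithmic in $1/h$ and $2+d$.
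\end{proof}

We will often use the \textbf{switching rule}. If two geodesics pass through the same two points, then exchanging their pieces between these points produces geodesics.

\begin{lemma}\label{lem:coalescence}
There is a constant $C$ such that the $0$-geodesics satisfy $\mathbb P(\gamma_{0,0}(1)\ne\gamma_{\delta,0}(1))\le C\delta$ for all $\delta>0$.
\end{lemma}

\begin{proof}
In exponential last passage percolation, consider the geodesics from $(\lfloor k^{2/3}\rfloor,0)$ and $(0,\lfloor k^{2/3}\rfloor)$ to $(n,n)$. For large $k$ and $R$ and for $n>Rk$, they fail to coalesce within distance $Rk$ of the origin with probability at most $CR^{-2/3}$. This is the main theorem of \cite{Zhang}; the semi-infinite case is due to \cite{BaSS}.

The rescaled geodesics converge jointly to those of $\cL$, by \cite{DV}. Disagreement at time $1$ is an open condition, so the bound passes to the limit. Hence, for $T\ge2$, the geodesics from $(\pm\delta/2,0)$ to $(0,T)$ differ at time $1$ with probability at most $C\delta$. Let $T\to\infty$ and use Lemma \ref{lem:facts}(ii).
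\end{proof}

\begin{proposition}\label{prop:treeregular}
For fixed $\theta$, almost surely $\cW_\theta$ is a regular web with $\alpha=2/3$ and drift $\theta$, and it satisfies (S). The parameters $\kappa$ and $(\eps_n)$ do not depend on $\theta$. Moreover, only one $\theta$-geodesic starts from each point of $\GT_\theta$.
\end{proposition}

\begin{proof}
By shear invariance we may take $\theta=0$. Properties (W1) and (W2) follow from Lemma \ref{lem:facts}.

Suppose that a ray from $p$ passes through $q$. Any ray from $q$ eventually agrees with it. By switching, we obtain the following.
\begin{equation}\label{eqn:concat}
\text{A ray from $p$, followed up to $q$ and continued by any ray from $q$, is a ray.}
\end{equation}
If $q\in\GT_0$, we may take $p$ rational. The ray from $p$ is unique, and hence so is the ray from $q$. This proves the last claim and (W3).

Assumptions 1 and 3 of Proposition \ref{prop:random} follow from Lemma \ref{lem:facts} and invariance under $G$. It remains to show that $\kappa<\infty$.

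Let $\xi^\circ$ be the set of values $\gamma_{x,0}(1)$ with $x$ dyadic. The number of values with $x\in[0,1]$ is the increasing limit, as $k\to\infty$, of
$$1+\#\big\{0\le j<2^k:\gamma_{j2^{-k},0}(1)\ne\gamma_{(j+1)2^{-k},0}(1)\big\}.$$
By Lemma \ref{lem:coalescence}, its mean is at most $1+C$. Summing over integer translates gives $\E\#(\xi^\circ\cap[0,1))\le1+C$.

Let $\gamma$ be a ray that starts at a time $s<0$. The ray from $(\gamma(0),0)$ is unique, so (W2) shows that $\gamma_{x,0}(1)\to\gamma(1)$ as $x\to\gamma(0)$. Only finitely many values occur for dyadic $x$ near $\gamma(0)$, and so $\gamma(1)\in\xi^\circ$. Thus $\xi(s,1)\subset\xi^\circ\subset\xi(0,1)$. By scaling,
$$(1-s)^{-2/3}\kappa\le\E\#(\xi^\circ\cap[0,1))\le\kappa.$$
So $\kappa$ is finite, and letting $s\uparrow0$ gives
\begin{equation}\label{eqn:dyadic}
\E\#(\xi^\circ\cap[0,1))=\kappa.
\end{equation}
Proposition \ref{prop:random} completes the proof.
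\end{proof}

\begin{lemma}\label{lem:iso}
Suppose that $\cW_\theta(\cL)$ and $\cW_{\theta'}(\cL')$ satisfy the conclusions of Proposition \ref{prop:treeregular}. Then a map as in (a) or (b) of Theorem \ref{thm:main} is an isomorphism between these webs.
\end{lemma}

\begin{proof}
(a) By \eqref{eqn:concat}, every finite chain above $p$ lies on a ray from $p$. The rays from $p$ form a compact set, so the same is true of every chain above $p$. Distinct comparable points have distinct times. Therefore the rays from $p$ are exactly the maximal chains in $\{q:p\preceq_\theta q\}$, and $\varphi$ preserves them.

(b) We claim that, for $q\in\GT_\theta$, the ray from $q$ is the intersection of all unbounded connected subsets of $\GT_\theta$ that contain $q$. The ray is one such subset. Conversely, let $P\ne q$ lie on the ray, and put
$$A=\big(D(P)\cap\GT_\theta\big)\setminus\{P\}.$$
The set $A$ is bounded and relatively closed in $\GT_\theta\setminus\{P\}$. Each point of $A$ has a unique ray and is thus guarded by $\{P\}$. So $A$ is also relatively open, by Lemma \ref{lem:guard}(ii). A connected subset of $\GT_\theta$ that contains $q$ and avoids $P$ must then lie in $A$, and so it is bounded. This proves the claim.

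It follows that $\varphi$ maps rays from points of the tree to rays. Let $\gamma$ be a ray from an arbitrary point $p$, and let $q_n\to p$ along the interior of $\gamma$. The images of the rays from $q_n$ are nested rays whose starting points tend to $\varphi(p)$. By (W2), the closure of their union is a ray. This closure is $\varphi(\gamma)$. The same argument applies to $\varphi^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interior}]
Start with a copy of $\R$. Attach a new copy of $\R$ below each of its rational points, do the same for each new copy, and continue for countably many generations. We show that $(\GT_\theta,\preceq_\theta)$ is isomorphic to the resulting order.

By Lemma \ref{lem:facts}(iii), there are points $p_1,p_2,\ldots\in\GT_\theta$ such that every point of $\GT_\theta$ lies above one of them. Choose a maximal chain $B$ in $\GT_\theta$ that contains $p_1$. It is an increasing union of rays and has no least element, so it is a graph over an open time interval. By maximality, the ray from any $q\in\GT_\theta\setminus B$ has a first point $P$ on $B$. Let $S_P$ be the set of those $q$ that give the point $P$.

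Every non-empty $S_P$ contains some $p_i$, so there are countably many of them. The points $P$ with $S_P\ne\emptyset$ are dense in $B$. Indeed, by Lemma \ref{lem:guard}(ii), the ray from a point of $\GT_\theta\setminus B$ close to a given point of $B$ joins $B$ close to that point. We may therefore identify $B$ with $\R$, preserving order, so that these points become the rationals.

By Lemma \ref{lem:facts}(vi), any two points of $S_P$ have a common upper bound in $S_P$. So we can repeat the construction inside each $S_P$, using a maximal chain through the point $p_i\in S_P$ of least index. Each $p_i$, together with its ray, is covered after at most $i$ generations. Hence the chains exhaust $\GT_\theta$.
\end{proof}

\section{Geodesics in an unknown direction}

A bijection that preserves all geodesics may send a fixed direction to a direction that depends on the two landscapes. We therefore need a statement that holds for all directions at once.

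\begin{proposition}\label{prop:alldirections}
After passing to a deterministic subsequence of $(\eps_n)$, the following holds almost surely. Every web whose rays are semi-infinite geodesics of $\cL$ is weakly regular.
\end{proposition}

\begin{proof}
For $\theta_1<\theta_2$, let $\xi^{\theta_1,\theta_2}(s,t)$ be the set of $y$ with the following property: for some $x$, all $\theta_1$-geodesics and all $\theta_2$-geodesics from $(x,s)$ pass through $(y,t)$. By Lemma \ref{lem:guard}(ii), one may restrict to dyadic $x$, so this is a point process. It is stationary and ergodic, and it is contained in the set $\xi(s,t)$ of the web $\cW_{\theta_1}$. By shear and scale invariance, its intensity has the form
$$\kappa(\eta)\,(t-s)^{-2/3},\qquad\text{where }\eta=(\theta_2-\theta_1)(t-s)^{1/3}\text{ and }\kappa(\eta)\le\kappa.$$

We claim that $\kappa(\eta)\to\kappa$ as $\eta\to0$. Fix a dyadic $x$ and a sequence $\eta_n\downarrow0$. Let $\gamma^n$ and $\gamma$ be the unique geodesics from $(x,0)$ in directions $\eta_n$ and $0$. By switching and uniqueness, $\gamma^n\ge\gamma^{n+1}\ge\gamma$. Since $\E[\gamma^n(2)-\gamma(2)]=2\eta_n$, we have $\gamma^n(2)\to\gamma(2)$ almost surely.

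The restriction of $\gamma$ to $[0,2]$ is the only geodesic between its endpoints. So Lemma \ref{lem:facts}(v) shows that, for large $n$, $\gamma^n$ meets $\gamma$ after time $1$. By switching and uniqueness, they then agree on $[0,1]$. Thus every point of $\xi^\circ$ belongs to $\xi^{0,\eta_n}(0,1)$ for large $n$. Fatou's lemma and \eqref{eqn:dyadic} prove the claim.

For fixed $\theta_1<\theta_2$, the claim shows that the expected number of points of $I$ in $\xi(t-\eps,t)\setminus\xi^{\theta_1,\theta_2}(t-\eps,t)$ is $o(\eps^{-2/3})$. Hence
$$\eps^{2/3}\,\#\big(\xi^{\theta_1,\theta_2}(t-\eps,t)\cap I\big)\to\kappa|I|\qquad\text{in probability}.$$
Thin $(\eps_n)$ as in the proof of Proposition \ref{prop:random}. Then the following hold almost surely, for all rational $\theta_1<\theta_2$.
\begin{itemize}
\item The sets $\xi^{\theta_1,\theta_2}$ satisfy (R2) at almost every $t$, for all rational $c$ and $I$.
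\item For rational $s<t$, the density of $\xi^{\theta_1,\theta_2}(s,t)$ on each half-line equals its intensity.
\item The webs $\cW_{\theta_1}$ and $\cW_{\theta_2}$ satisfy Proposition \ref{prop:treeregular}.
\end{itemize}

Now let $\mathcal V$ be any web of geodesics. By (W3) and Lemma \ref{lem:facts}(iv), its rays have a common direction $\theta$. Take rationals $\theta_1<\theta<\theta_2$ and a ray $\pi\in\mathcal V$ from a point $p$. A $\theta_1$-geodesic from $p$ has a last meeting with $\pi$. Follow $\pi$ until that meeting, and then follow the $\theta_1$-geodesic. This produces a $\theta_1$-geodesic from $p$ that lies weakly to the left of $\pi$. Similarly, some $\theta_2$-geodesic from $p$ lies weakly to the right of $\pi$.

These bounds show that $\mathcal V$ satisfies (S) and that
$$\xi_{\mathcal V}(s,t)\supset\xi^{\theta_1,\theta_2}(s,t)\qquad\text{for all }s<t.$$
The inclusion and monotonicity in $c$ and $I$ give the weak form of (R2). Letting $\theta_1,\theta_2\to\theta$, we obtain (R3) with drift $\theta$, as well as the weak form of (R1) at rational times. Lemma \ref{lem:monotone} extends the latter to all times.
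\end{proof}

\begin{lemma}\label{lem:collineation}
Let $\cL$ and $\cL'$ satisfy Lemma \ref{lem:facts}(vii), and let $\varphi$ be a bijection that carries the finite geodesics of $\cL$ onto those of $\cL'$. Then $\varphi$ is a homeomorphism of the form $(x,t)\mapsto(f_t(x),\tau(t))$.
\end{lemma}

\begin{proof}
Two distinct points lie on a common geodesic exactly when their times differ. So $\varphi$ has the stated form, with bijections $\tau$ and $f_t$. Both $\tau$ and its inverse map compact intervals to compact intervals, since these are the time intervals of geodesics. Hence $\tau$ is monotone, and so it is a homeomorphism.

Let $x,z,x'$ be distinct, and fix a time $s$. We claim that $z$ lies between $x$ and $x'$ exactly when the following condition holds. For all $t\ne s$ and $y\ne y'$, and for any geodesics $\pi,\pi'$ joining $(x,s),(x',s)$ to $(y,t)$, every geodesic joining $(z,s)$ to $(y',t)$ meets $\pi\cup\pi'$.

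If $z$ lies between $x$ and $x'$, the condition follows from the intermediate value theorem. If, say, $z>\max(x,x')$, take $y=\max(x,x')$, $y'=z$ and $t$ close to $s$. Then the condition fails, by Lemma \ref{lem:facts}(vii). This proves the claim. The condition is preserved by $\varphi$, so every $f_t$ is monotone.

Let $\varphi(p)=(y,u)$, and fix $\delta>0$. For small $h$, the $\cL'$-geodesics $\pi_\pm$ from $(y\pm2\delta,u-h)$ to $(y\pm2\delta,u+h)$ stay within $\delta$ of $y\pm2\delta$. Their preimages are disjoint geodesics that pass on either side of $p$. The open region between the preimages is a neighbourhood of $p$. By monotonicity of the $f_t$, it is mapped into the region between $\pi_-$ and $\pi_+$. Thus $\varphi$ is continuous, and by symmetry so is $\varphi^{-1}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:bw} and \ref{thm:landscape}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
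Let $\Omega_0$ be the event that Proposition \ref{prop:treeregular} holds for both $\theta$ and $\theta'$. By Lemma \ref{lem:iso}, $\varphi$ is an isomorphism between the regular webs $\cW_\theta(\cL)$ and $\cW_{\theta'}(\cL')$. Theorem \ref{thm:regular} with $\alpha=2/3$ shows that $\varphi\in G_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bw}]
The paths of the Brownian web that start in $\R^2$ almost surely satisfy (W1)--(W3). The web is invariant under translations and under scaling with $\alpha=1/2$, and $\xi(0,1)$ has intensity $\pi^{-1/2}$. For these facts see \cite[Section 2]{SSS}. The path from the origin is a standard Brownian motion.

Coalescing Brownian motions from two distant finite sets are asymptotically independent on bounded time intervals. So the web is mixing, and hence ergodic, under horizontal translations. Proposition \ref{prop:random} and Theorem \ref{thm:regular} now apply, with both drifts equal to zero.
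\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:landscape}]
Theorem 1 of \cite{RV24} states that $\cL$ is almost surely a measurable function of its geodesics from rational points in two sequences of directions tending to $\pm\infty$. So there is a Borel set $\Omega_1$ of probability one such that two landscapes in $\Omega_1$ are equal whenever they have the same $\theta$-geodesics for all $\theta\in\Theta$.

We need invariant versions of this set. Let $J$ be either the group of translations or $G$, and put
$$\Omega_J=\{\cL: h\cL\in\Omega_1\text{ for Haar-almost every }h\in J\}.$$
This set is $J$-invariant, and it has probability one by Fubini. For any two landscapes in $\Omega_J$, there is an $h\in J$ that moves both into $\Omega_1$.

We work on the event that $\cL$ lies in both sets $\Omega_J$, and that $\cL$ and its time reversal satisfy Lemma \ref{lem:facts}, Proposition \ref{prop:alldirections}, and Proposition \ref{prop:treeregular} for all $\theta\in\Theta\cup\{0\}$.

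Part 1. By Theorem \ref{thm:main} and Lemma \ref{lem:iso}, $\varphi$ belongs to $G_+$ and maps $\cW_\theta(\cL)$ onto $\cW_\theta(\cL')$ for each $\theta\in\Theta$. It acts on directions by
$$\theta\mapsto(\pm\lambda^{2/3}\theta+v)/\lambda.$$
This map fixes every element of $\Theta$, so $\varphi$ is a translation. Now $\varphi\cL$ and $\cL'$ have the same $\theta$-geodesics for all $\theta\in\Theta$. Choose a translation $h$ that moves both into $\Omega_1$. Then $h\varphi\cL=h\cL'$, and so $\varphi\cL=\cL'$.

Part 2. By Lemma \ref{lem:collineation}, $\varphi$ is a homeomorphism that preserves horizontal lines. After reversing time in $\cL'$ if necessary, it has the form \eqref{eqn:form}. Then $\varphi(\cW_0(\cL))$ is a web of semi-infinite geodesics of $\cL'$, and $\varphi^{-1}(\cW_0(\cL'))$ is a web of semi-infinite geodesics of $\cL$. Both are weakly regular by Proposition \ref{prop:alldirections}. Proposition \ref{prop:affine} shows that $\varphi\in G$.

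The landscapes $\varphi\cL$ and $\cL'$ have the same geodesics, and both lie in $\Omega_G$. Choose $h\in G$ that moves both into $\Omega_1$. Then $h\varphi\cL$ and $h\cL'$ still have the same geodesics, so they are equal. Hence $\varphi\cL=\cL'$.

Part 3. The map $\varphi$ preserves the order of time. Let $p$ be earlier than $r$. Consider the sets $A\supset\{p,r\}$ such that every finite subset of $A$ containing $p$ and $r$ can be listed as $p=q_0,\dots,q_n=r$ with
$$\sum_{i=1}^n\cL(q_{i-1};q_i)=\cL(p;r).$$
Each such finite subset lies on a geodesic from $p$ to $r$. These geodesics form a compact set by Lemma \ref{lem:facts}(v), so $A$ itself lies on one. The geodesics from $p$ to $r$ are therefore the maximal sets $A$ of this kind, and $\varphi$ preserves them.

By part 2, $\varphi\in G_+$ and $\cL'=\varphi\cL$. In the notation of \eqref{eqn:G}, this gives
$$\cL(x,s;y,t)=\lambda^{1/3}\cL(x,s;y,t)\mp2v\lambda^{-1/3}(y-x)-v^2\lambda^{-1}(t-s).$$
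The landscape is not an additive function of its endpoints, so $\lambda=1$. It follows that $v=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aggarwal et al.(2024)]{ACH}
Aggarwal, A., Corwin, I. and Hegde, M. (2024). Scaling limit of the colored ASEP and stochastic six-vertex models. arXiv:2403.01341.

\bibitem[Basu and Bhatia(2023)]{BB}
Basu, R. and Bhatia, M. (2023). A Peano curve from mated geodesic trees in the directed landscape. arXiv:2304.03269.

\bibitem[Basu et al.(2019)]{BaSS}
Basu, R., Sarkar, S. and Sly, A. (2019). Coalescence of geodesics in exactly solvable models of last passage percolation. \emph{J. Math. Phys.} 60, 093301.

\bibitem[Bates et al.(2022)]{BGH}
Bates, E., Ganguly, S. and Hammond, A. (2022). Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape. \emph{Electron. J. Probab.} 27.

\bibitem[Bhatia(2024)]{Bhatia23}
Bhatia, M. (2024). Duality in the directed landscape and its applications to fractal geometry. \emph{Int. Math. Res. Not.} 2024.

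\bibitem[Bonk and Tran(2021)]{BT}
Bonk, M. and Tran, H. (2021). The continuum self-similar tree. In \emph{Fractal Geometry and Stochastics VI}, Birkh\"auser.

\bibitem[Busani et al.(2024)]{BSS}
Busani, O., Sepp\"al\"ainen, T. and Sorensen, E. (2024). The stationary horizon and semi-infinite geodesics in the directed landscape. \emph{Ann. Probab.} 52.

\bibitem[Croydon and Hambly(2008)]{CH}
Croydon, D. and Hambly, B. (2008). Self-similarity and spectral asymptotics for the continuum random tree. \emph{Stochastic Process. Appl.} 118.

\bibitem[Dauvergne(2021)]{Dau21}
Dauvergne, D. (2021). Last passage isometries for the directed landscape. arXiv:2106.07566.

\bibitem[Dauvergne(2023)]{Dau23}
Dauvergne, D. (2023). The 27 geodesic networks in the directed landscape. arXiv:2302.07802.

\bibitem[Dauvergne et al.(2022)]{DOV}
Dauvergne, D., Ortmann, J. and Vir\'ag, B. (2022). The directed landscape. \emph{Acta Math.} 229, 201--285.

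\bibitem[Dauvergne and Vir\'ag(2021)]{DV}
Dauvergne, D. and Vir\'ag, B. (2021). The scaling limit of the longest increasing subsequence. arXiv:2104.08210.

\bibitem[Duplantier et al.(2021)]{DMS}
Duplantier, B., Miller, J. and Sheffield, S. (2021). Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427.

\bibitem[Fontes et al.(2004)]{FINR}
Fontes, L. R. G., Isopi, M., Newman, C. M. and Ravishankar, K. (2004). The Brownian web: characterization and convergence. \emph{Ann. Probab.} 32.

\bibitem[Holden and Sun(2018)]{HS}
Holden, N. and Sun, X. (2018). SLE as a mating of trees in Euclidean geometry. \emph{Comm. Math. Phys.} 364.

\bibitem[Miller and Sheffield(2021)]{MS}
Miller, J. and Sheffield, S. (2021). Liouville quantum gravity and the Brownian map III: the conformal structure is determined. \emph{Probab. Theory Related Fields} 179.

\bibitem[Pansu(1989)]{Pansu}
Pansu, P. (1989). Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 14.

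\bibitem[Rahman and Vir\'ag(2021)]{RV}
Rahman, M. and Vir\'ag, B. (2021). Infinite geodesics, competition interfaces and the second class particle in the scaling limit. arXiv:2112.06849.

\bibitem[Rahman and Vir\'ag(2024)]{RV24}
Rahman, M. and Vir\'ag, B. (2024). The directed landscape seen from its trees. arXiv:2410.19070.

\bibitem[Rassoul-Agha and Sweeney(2026)]{RAS}
Rassoul-Agha, F. and Sweeney, M. (2026). Shocks, instability, and the twenty networks of infinite geodesics in the directed landscape. arXiv:2604.12963.

\bibitem[Schertzer et al.(2017)]{SSS}
Schertzer, E., Sun, R. and Swart, J. M. (2017). The Brownian web, the Brownian net, and their universality. In \emph{Advances in Disordered Systems, Random Processes and Some Applications}, Cambridge University Press.

\bibitem[Shanmugalingam and Xie(2012)]{SX}
Shanmugalingam, N. and Xie, X. (2012). A rigidity property of some negatively curved solvable Lie groups. \emph{Comment. Math. Helv.} 87.

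\bibitem[T\'oth and Werner(1998)]{TW}
T\'oth, B. and Werner, W. (1998). The true self-repelling motion. \emph{Probab. Theory Related Fields} 111.

\bibitem[Wu(2023)]{Wu}
Wu, X. (2023). The KPZ equation and the directed landscape. arXiv:2305.00547.

\bibitem[Zeeman(1964)]{Zeeman}
Zeeman, E. C. (1964). Causality implies the Lorentz group. \emph{J. Math. Phys.} 5.

\bibitem[Zhang(2020)]{Zhang}
Zhang, L. (2020). Optimal exponent for coalescence of finite geodesics in exponential last passage percolation. \emph{Electron. Commun. Probab.} 25.

\end{thebibliography}

\end{document}
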